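# Transverse flags and the slope 2 vanishing line for general linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatius, Kupers and Randal-Williams proved that the $E_\infty$-homology of $\coprod_n B\mathrm{GL}_n(A)$ vanishes in bidegrees $d<2n-2$ when $A$ is a connected semi-local ring with infinite residue fields. We give a short proof that treats fields and semi-local rings alike. It uses one general position lemma and no higher-dimensional buildings. The same argument computes the groups on the line $d=2n-2$ for all these rings.

## 1. Introduction

Throughout, $A$ is a connected commutative semi-local ring whose residue fields are all infinite. Finitely generated projective $A$-modules are then free [St, Tag 02M9]. Homology has integer coefficients.

Let $\mathbf R$ be the chains on $\coprod_{n\ge 0}B\mathrm{GL}_n(A)$. It is an $E_\infty$-algebra under block sum, graded by the rank $n$. We write $H^{E_k}_{n,d}(\mathbf R)$ for the $E_k$-homology of its positive-rank part, in rank $n$ and degree $d$.

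**Theorem 1.** *Let $n\geq 1$.*

*(a) $H^{E_\infty}_{n,d}(\mathbf R)=0$ for $d<2n-2$.*

*(b) $H^{E_\infty}_{n,2n-2}(\mathbf R)$ is $\mathbb Z$ if $n=1$, is $\mathbb Z/p$ if $n>1$ is a power of a prime $p$, and is $0$ otherwise.*

### Previous results

Part (a) is the main theorem of Galatius, Kupers and Randal-Williams [GKRW, Theorem A]. They express $E_2$-homology through Rognes' two-dimensional building [Ro], which is made of pairs of flags with a common basis, and prove that this building is spherical. Over a field, sphericity follows quickly from the Solomon–Tits theorem. Over a semi-local ring their proof needs Fitting ideals, an auxiliary complex of cleanly intersecting linear forms, and a homotopy colimit decomposition [GKRW, §§7.2–7.4].

They prove (b) for infinite fields [GKRW, Theorem B]. This uses a separate matrix computation of the coinvariants of $\mathrm{St}\otimes\mathrm{St}$ and of the product on them. For general $A$ they carry out the computation when $n\le 3$ and conjecture its outcome for all $n$.

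Miller, Patzt and Wilson [MPW] proved Rognes' connectivity conjecture for fields, which implies (a) for infinite fields. Their argument also starts from the two-dimensional building. Its extension to semi-local principal ideal domains with infinite residue fields relies on [GKRW], as noted in [Cx]. The recent papers [KRS] and [ACKSS] build on the same approach. To my knowledge, the proof in [GKRW] is the only previous proof of (a) in full generality.

### What is new

We replace pairs of flags with a common basis by pairs of *transverse* flags. Transversality is tested on residue fields, so semi-local rings are no harder than fields. The resulting complex has dimension $2n-3$ and its reduced homology is concentrated in that degree (§3). Although it involves two flags, it computes the *single* bar construction $B\mathbf R=\mathbb Z\otimes_{\mathbf R}\mathbb Z$ (§4). This gives the following.

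**Theorem 2.** *$H_{n,d}(B\mathbf R)=0$ for $d<2n-1$.*

In other words, the slope 2 vanishing line is already present in $E_1$-homology. A short formal argument then yields both parts of Theorem 1 at once (§5). The proof needs neither higher buildings nor presentations of Steinberg modules, and it uses no result of [GKRW].

Part (b) is new when $A$ is not a field and $n\ge4$. Section 6 records two by-products: a proof of the coinvariants conjecture of [GKRW], and a doubling of the known vanishing range for Steinberg homology.

Several ideas are borrowed. The induction in §3 adapts the classical proof of the Solomon–Tits theorem (compare [Qu]). General position subcomplexes of a single building were studied by Abels and Abramenko [AA]. The comparison of $\mathbf R$ with a polynomial ring, and the calculation for that ring in §5, appear in [GKRW, §6.4]. There the comparison is deduced from the matrix computation, whereas here it is proved directly.

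## 2. Conventions and cited results

We work in the derived $\infty$-category of $\mathbb N$-graded connective chain complexes of abelian groups, or equivalently with $\mathbb N$-graded simplicial abelian groups. All tensor products and pushouts are derived. We put $H_{n,d}(Y)=H_d(Y(n))$, and $\Sigma$ raises $d$ by one.

An *algebra* is a unital $E_\infty$-algebra $\mathbf S$ with $\mathbf S(0)=\mathbb Z$. It is augmented, with augmentation ideal $\mathbf S_{>0}$. Let $Q\mathbf S$ denote the derived $E_\infty$-indecomposables of $\mathbf S_{>0}$, so that $H^{E_\infty}_{n,d}(\mathbf S)=H_{n,d}(Q\mathbf S)$. Put $B\mathbf S=\mathbb Z\otimes_{\mathbf S}\mathbb Z$.

We use two standard facts about arbitrary algebras.

**(S1)** Pushouts of algebras are relative tensor products, and these are computed by the bar complex [Lu, §§3.2.4, 4.4.2]. In particular $B\mathbf S$ is again an algebra. For an $\mathbf S$-module $Y$, the complex $\mathbb Z\otimes_{\mathbf S}Y$ has a filtration, finite in each rank, with quotients $(\Sigma\mathbf S_{>0})^{\otimes p}\otimes Y$ for $p\ge0$. The functor $Q$ is a left adjoint, so it preserves pushouts. In particular $QB\mathbf S\simeq\Sigma Q\mathbf S$.

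**(S2)** For $n\ge1$ we have $H^{E_k}_{n,d}(\mathbf S)\cong H_{n,d+k}(B^k\mathbf S)$. The group $H^{E_\infty}_{n,d}(\mathbf S)$ is the colimit of these over $k$, along the inclusions of the first stage of the bar filtration ([BM], [Cell, §13]).

The only input about group homology is the following classical theorem, which [GKRW] also uses.

**(NS)** (Nesterenko–Suslin [NS, Theorem 1.11], in the case of $\mathrm{GL}_1$.) Suppose that for every $m$ there are $a_1,\dots,a_m\in A$ all of whose nonempty subsums are units. Let $A^\times$ act on $A^s$ by scalars. Then the inclusion $A^\times\to A^s\rtimes A^\times$ is a homology isomorphism.

Our rings satisfy the hypothesis. Choose the $a_i$ one at a time in each infinite residue field, and lift them by the Chinese remainder theorem.

## 3. The complex of transverse flags

Fix $n\ge1$ and put $M=A^n$. "Summand" means direct summand of $M$. Summands are free, and a proper inclusion of summands strictly increases the rank. Given a maximal ideal $\mathfrak m$, a bar denotes reduction modulo $\mathfrak m$. Thus a summand $U$ gives a subspace $\bar U\subseteq\bar M$ of dimension $\operatorname{rk}U$.

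Call summands $U$ and $W$ *transverse* if, for every maximal ideal,
$$\dim(\bar U+\bar W)=\min(n,\ \operatorname{rk}U+\operatorname{rk}W).$$
The summands $0$ and $M$ are transverse to every summand.

**Lemma 3 (general position).** *Let $P$ be a summand, $\mathcal U$ a finite set of summands properly contained in $P$, and $\mathcal W$ a finite set of summands. There is $v\in P$ such that, for all $U\in\mathcal U$ and $W\in\mathcal W$:*

1. *$U^+:=U+Av$ is a summand of rank $\operatorname{rk}U+1$;*
2. *if $W$ is transverse to both $U$ and $P$, then $W$ is transverse to $U^+$.*

*Proof.* We may assume $0\in\mathcal W$. A vector space over an infinite field is not a finite union of proper subspaces. So, by the Chinese remainder theorem, there is $v\in P$ such that for all $\mathfrak m$, $U$ and $W$,
$$\bar P\not\subseteq\bar U+\bar W\quad\Longrightarrow\quad\bar v\notin\bar U+\bar W .$$

Taking $W=0$ shows that the image of $v$ in the free module $M/U$ is nonzero modulo every $\mathfrak m$. It is therefore unimodular, which proves 1.

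For 2, fix $\mathfrak m$. If $\bar U+\bar W=\bar M$, there is nothing to prove. Otherwise
$$\dim(\bar U+\bar W)=\operatorname{rk}U+\operatorname{rk}W<\min(n,\operatorname{rk}P+\operatorname{rk}W)=\dim(\bar P+\bar W).$$
Hence $\bar v\notin\bar U+\bar W$, and adding $\bar v$ raises the dimension by one, as required. ∎

Let $X$ be the following simplicial complex. Each summand other than $0$ and $M$ gives two vertices, a *left* one and a *right* one. A set of vertices is a simplex if its left vertices form a flag, its right vertices form a flag, and each of its left vertices is transverse to each of its right vertices. We allow the empty simplex, and use the convention $\tilde H_{-1}(\varnothing)=\mathbb Z$.

**Proposition 4.** *$\tilde H_i(X)=0$ for $i<2n-3$.*

*Proof.* For a simplex $\tau$, let $P$ be its smallest left vertex and $P'$ its smallest right vertex. If either does not exist, use $M$ instead. Let $p$ and $p'$ be their ranks. Let $X_\tau$ be the full subcomplex of the link of $\tau$ spanned by the left vertices $U\subsetneq P$ and the right vertices $W\subsetneq P'$. We prove by induction on $p+p'$ that
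$$\tilde H_i(X_\tau)=0\quad\text{for } i<p+p'-3.$$
The case $\tau=\varnothing$ is the proposition. The claim is vacuous if $p=p'=1$, so by symmetry assume $p\ge2$.

Let $Y\subseteq X_\tau$ be obtained by deleting the left vertices $E$ of rank $p-1$. No two of these are adjacent, and the link of $E$ in $X_\tau$ is $X_{\tau\cup\{E\}}$. By induction,
$$H_i(X_\tau,Y)=\bigoplus_E\tilde H_{i-1}(X_{\tau\cup\{E\}})=0\quad\text{for } i<p+p'-3 .$$
It therefore suffices to show that each finite subcomplex $K\subseteq Y$ can be homotoped, in $X_\tau$, into the star of a vertex.

Apply Lemma 3 to $P$. Let $\mathcal U$ consist of $0$ and the left vertices of $K$, and let $\mathcal W$ consist of the right vertices of $K$ and of $\tau$. Every $W\in\mathcal W$ is transverse to $P$, and every $U^+$ has rank at most $p-1$. Consider a simplex of $K$ with left part $U_1\subsetneq\dots\subsetneq U_r$ and right part $\omega$. By the lemma, the sets
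$$\{U_1,\dots,U_j,U_j^+,\dots,U_r^+\}\cup\omega\quad(1\le j\le r)\qquad\text{and}\qquad\{0^+,U_1^+,\dots,U_r^+\}\cup\omega$$
are simplices of $X_\tau$.

The simplices of the first kind give the usual prism homotopy from the inclusion of $K$ to the map that sends each left vertex $U$ to $U^+$ and fixes the right vertices. Those of the second kind show that this map lands in the star of the left vertex $0^+=Av$. ∎

## 4. Proof of Theorem 2

Let $G=\mathrm{GL}_n(A)$. For $I,J\subseteq\{1,\dots,n-1\}$, let $\tau_{I,J}$ be the simplex with left vertices $\langle e_1,\dots,e_i\rangle$ for $i\in I$ and right vertices $\langle e_{j+1},\dots,e_n\rangle$ for $j\in J$. Its stabiliser $G_{I,J}$ fixes each of its vertices. It consists of the invertible matrices that are block upper triangular at each cut $i\in I$ and block lower triangular at each cut $j\in J$.

**Lemma 5.** *Every simplex of $X$ lies in the $G$-orbit of exactly one $\tau_{I,J}$.*

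*Proof.* The ranks of the vertices determine $I$ and $J$, so only existence needs proof.

Adjoin $0$ and $M$ to both flags. If consecutive terms $U\subsetneq P$ of one flag differ in rank by at least $2$, Lemma 3 inserts between them a summand $U^+$ transverse to the other flag. So we may assume that both flags are complete. Write them as $U_0\subset\dots\subset U_n$ and $W_0\supset\dots\supset W_n$.

The map $U_i\oplus W_i\to M$ of free modules of rank $n$ is an isomorphism modulo every maximal ideal, hence an isomorphism. Put $L_i=U_i\cap W_{i-1}$. The modular law gives
$$U_i=U_{i-1}\oplus L_i,\qquad W_{i-1}=L_i\oplus W_i .$$
So generators of $L_1,\dots,L_n$ form a basis in which both flags are standard. ∎

**Lemma 6.** *If $k\in I\cup J$, the inclusion $G_{I\cup\{k\},J\cup\{k\}}\subseteq G_{I,J}$ is a homology isomorphism.*

*Proof.* Suppose $k\in I$; the other case is symmetric. Use blocks of sizes $k$ and $n-k$. The group $G_{I,J}$ is defined by the vanishing of certain matrix entries, which include the whole lower left block. Hence $G_{I,J}=V\rtimes L$. Here $L=G_{I\cup\{k\},J\cup\{k\}}$ consists of the block diagonal elements, and $V\cong A^s$ consists of the elements with identity diagonal blocks.

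The subgroup $D=\{\operatorname{diag}(t\cdot1_k,1_{n-k}):t\in A^\times\}$ is central in $L$ and acts on $V$ by scalars. By (NS), the map between the Hochschild–Serre spectral sequences of
$$D\to L\to L/D\qquad\text{and}\qquad V\rtimes D\to G_{I,J}\to L/D$$
is an isomorphism on $E^2$. ∎

*Proof of Theorem 2.* The case $n=0$ is trivial, so let $n\geq1$. Let $F$ be the bar resolution of $\mathbb Z$ over $\mathbb Z[G]$. The complex $F_{I,J}=F\otimes_{G_{I,J}}\mathbb Z$ computes $H_*(G_{I,J})$.

Deleting an element from $I$ or $J$ gives an inclusion of groups, so the $F_{I,J}$ form a cube of chain complexes. We write $\operatorname{Tot}$ for the total complex of such a cube, with the usual signs. In $\operatorname{Tot}_I$ the term indexed by $I$ is shifted up by $|I|$. In $\operatorname{Tot}_{I,J}$ the shift is $|I|+|J|$. We claim that
$$\Sigma^{-1}B\mathbf R(n)\ \simeq\ \operatorname{Tot}_I F_{I,I}\ \xrightarrow{\ \simeq\ }\ \operatorname{Tot}_I F_{I,\varnothing}\ \xrightarrow{\ \simeq\ }\ \operatorname{Tot}_{I,J}F_{I,J}\ \cong\ \Sigma\big(F\otimes_G\tilde C_*(X)\big).\tag{1}$$

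The first equivalence is the normalised bar complex written out. In rank $n$, its $p$-th term is the sum of the chains on the groups $\mathrm{GL}_{n_1}(A)\times\dots\times\mathrm{GL}_{n_p}(A)$, where $n_1+\dots+n_p=n$ and all $n_i>0$. These are the groups $G_{I,I}$ with $|I|=p-1$. The inner face maps merge adjacent blocks, and the outer ones vanish.

The second map is a termwise equivalence, by repeated use of Lemma 6.

The third map is the inclusion of a subcomplex. Filter its quotient by $|J|$. The graded pieces are sums of shifts of the complexes $\operatorname{Tot}_IF_{I,J}$ with $J\neq\varnothing$ fixed. Choose $j\in J$. By Lemma 6, the maps $F_{I\cup\{j\},J}\to F_{I,J}$ are equivalences for all $I\not\ni j$. So $\operatorname{Tot}_IF_{I,J}$ is the cone of an equivalence, and is acyclic.

The last isomorphism is Lemma 5, which identifies the augmented chain complex $\tilde C_*(X)$ with the sum of the modules $\mathbb Z[G/G_{I,J}]$, placed in degrees $|I|+|J|-1$.

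By Proposition 4, the complex $F\otimes_G\tilde C_*(X)$ has no homology below degree $2n-3$. By (1), $B\mathbf R(n)$ has none below degree $2n-1$. ∎

## 5. Proof of Theorem 1

For a graded complex $Y$, write $Y\ge c$ if $H_{n,d}(Y)=0$ whenever $d<2n+c$. By the Künneth theorem, $Y\ge c$ and $Y'\ge c'$ imply $Y\otimes Y'\ge c+c'$.

Let $\mathbf N=\mathbb Z[\sigma]$ be the polynomial ring on a generator of bidegree $(1,0)$. Collapsing each $B\mathrm{GL}_n(A)$ to a point gives a map of algebras $\mathbf R\to\mathbf N$. Form the pushout of algebras
$$\mathbf C=\mathbb Z\otimes_{\mathbf R}\mathbf N .$$

**Lemma 7.** *$\mathbf C\ge0$.*

*Proof.* As an $\mathbf N$-module, $\mathbb Z$ is the cone of multiplication by $\sigma$ on $\mathbf N$. Hence
$$B\mathbf R=\mathbb Z\otimes_{\mathbf R}\mathbb Z\simeq\mathbf C\otimes_{\mathbf N}\mathbb Z$$
is the cone of multiplication by $\sigma$ on $\mathbf C$.

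The class $\sigma$ lifts to $H_{1,0}(\mathbf R)$, and the composite $\mathbf R\to\mathbf N\to\mathbf C$ factors through the augmentation $\mathbf R\to\mathbb Z$. So $\sigma$ maps to zero in the ring $H_{*,*}(\mathbf C)$, and acts on it by zero. The long exact sequence of the cone therefore gives surjections
$$H_{n+1,d+1}(B\mathbf R)\twoheadrightarrow H_{n,d}(\mathbf C).$$
By Theorem 2, the source vanishes when $d+1<2(n+1)-1$, that is, when $d<2n$. ∎

The next lemma is a standard connectivity estimate.

**Lemma 8.** *Let $\mathbf S\ge0$ be an algebra. Then $(B^k\mathbf S)_{>0}\ge k$ for all $k$, and $Q\mathbf S\ge0$. Moreover, $\bigoplus_nH_{n,2n}(Q\mathbf S)$ is the group of indecomposables of the graded ring $\bigoplus_nH_{n,2n}(\mathbf S)$.*

*Proof.* Let $\mathbf T$ be an algebra with $\mathbf T_{>0}\ge c$, where $c\ge0$. The bar filtration of $(B\mathbf T)_{>0}$ has quotients $(\Sigma\mathbf T_{>0})^{\otimes p}\ge p(c+1)$ for $p\ge1$. Hence $(B\mathbf T)_{>0}\ge c+1$, and for $n\geq1$ there is an exact sequence
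$$H_{n,2n+c}(\mathbf T_{>0}\otimes\mathbf T_{>0})\xrightarrow{\ \text{product}\ }H_{n,2n+c}(\mathbf T)\longrightarrow H_{n,2n+c+1}(B\mathbf T)\longrightarrow0 .$$
If $c=0$, the Künneth theorem identifies the image of the first map with the decomposables of $\bigoplus_nH_{n,2n}(\mathbf T)$ in rank $n$. If $c\ge1$, the first group is zero. Apply this to $\mathbf T=\mathbf S,B\mathbf S,B^2\mathbf S,\dots$ and use (S2). ∎

*Proof of Theorem 1.* By (S1) there is a cofibre sequence $Q\mathbf R\to Q\mathbf N\to Q\mathbf C$. By Lemmas 7 and 8, $Q\mathbf C\ge0$. Therefore, for $d\le2n-2$,
$$H^{E_\infty}_{n,d}(\mathbf R)\cong H_{n,d}(Q\mathbf N)\cong H_{n,d+2}(QB^2\mathbf N).$$

The bar constructions of a polynomial ring are classical [Ca]. The algebra $B\mathbf N$ is equivalent to the exterior algebra on a generator of bidegree $(1,1)$. Its bar construction $B^2\mathbf N$ is equivalent to the divided power algebra $\Gamma[x]$ on a generator of bidegree $(1,2)$. In particular $B^2\mathbf N\ge0$.

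By Lemma 8, the group above vanishes for $d<2n-2$. This proves (a).

For $d=2n-2$, Lemma 8 identifies it with the indecomposables of $\Gamma[x]$ in rank $n$. These form the quotient of $\mathbb Z$ by the binomial coefficients $\binom na$ with $0<a<n$. For $n=1$ there are no such coefficients. For $n>1$ their greatest common divisor is $p$ if $n$ is a power of a prime $p$, and $1$ otherwise. This proves (b). ∎

Since $Q$ commutes with extension of scalars, (a) also holds with coefficients in any commutative ring.

## 6. Two by-products

Nothing in this section is needed for Theorem 1.

### Steinberg homology

The left vertices of $X$ span the Tits building $T$ of $A^n$, which has dimension $n-2$. The proof of Proposition 4, with the right vertices omitted, shows that its reduced homology is concentrated in degree $n-2$. This homology group is the Steinberg module $\mathrm{St}(A^n)$.

**Corollary 9.** *$H_i(\mathrm{GL}_n(A);\mathrm{St}(A^n))=0$ for $i<n-1$.*

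*Proof.* The middle term of (1) is $\Sigma(F\otimes_G\tilde C_*(T))$. So the group in question is $H_{n,n+i}(B\mathbf R)$, and Theorem 2 applies. ∎

The range proved for these rings in [GKRW, §10.2] is $i<(n-1)/2$. That smaller range is proved for all fields, including finite ones, in [APS] and [MPP].

### The coinvariants conjecture

**Corollary 10.** *The map $H_{n,d}(B^2\mathbf R)\to H_{n,d}(B^2\mathbf N)$ is an isomorphism for $d\le2n$. Hence, for $n\ge1$, the group $H^{E_2}_{n,d}(\mathbf R)$ is zero for $d<2n-2$ and is $\mathbb Z$ for $d=2n-2$.*

*Proof.* Put $\mathbf S=B^2\mathbf R$, and let $Y$ be the cone of the $\mathbf S$-module map $\mathbf S\to B^2\mathbf N$. It suffices to show that $Y\ge2$.

The functor $B$ is itself defined by a pushout, so it preserves pushouts. Thus $\mathbb Z\otimes_{\mathbf S}B^2\mathbf N\simeq B^2\mathbf C$. Lemmas 7 and 8 now give
$$\mathbb Z\otimes_{\mathbf S}Y\simeq(B^2\mathbf C)_{>0}\ge2 .$$

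We have $Y(0)\simeq0$. Suppose inductively that $Y\ge2$ in ranks below $n$. Since $B^2\mathbf N\ge0$, we also have $\mathbf S\ge0$ in those ranks. For $p\ge1$, the rank $n$ part of $(\Sigma\mathbf S_{>0})^{\otimes p}\otimes Y$ involves only factors of rank below $n$, so it is $\ge3$. By (S1), the cone of $Y\to\mathbb Z\otimes_{\mathbf S}Y$ is therefore $\ge3$ in rank $n$. It follows that $Y\ge2$ in rank $n$. ∎

In [GKRW, §7.1] the group $H^{E_2}_{n,2n-2}(\mathbf R)$ is identified with the coinvariants $\mathrm{St}^2(A^n)_{\mathrm{GL}_n(A)}$, where $\mathrm{St}^2(A^n)$ is the top homology of the two-dimensional building. The authors construct a surjection from these coinvariants onto $\mathbb Z$ and conjecture that it is an isomorphism [GKRW, §7.1.3].

A surjection $\mathbb Z\to\mathbb Z$ is an isomorphism. So Corollary 10, combined with their identification, proves the conjecture for every connected semi-local ring with infinite residue fields. For an infinite field it recovers the isomorphism $(\mathrm{St}\otimes\mathrm{St})_{\mathrm{GL}_n}\cong\mathbb Z$ of [GKRW, Theorem C]. Their matrix proof of that statement also covers finite fields, which the present method does not.
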